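\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}

\begin{document}

\title{Corners of graph algebras via their representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Crisp identifies the corner $P_XC^*(E)P_X$ of a graph algebra
with the $C^*$-algebra of an explicit graph $E(T)$, whenever the vertices
reachable from $X$ are spanned by a row- and path-finite directed subtree $T$
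with root set $X$. We give a short proof of this theorem, in its original
generality, from the universal property of a graph algebra. In any
representation the edges of $T$ may be taken to be inclusions of Hilbert
spaces, and the Cuntz-Krieger relations for the other edges are then those of
$E(T)$. The same method identifies the fixed point algebra associated to a
labelling with a corner of a skew product algebra.
\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

To represent the $C^*$-algebra of a directed graph $E$ is to place a Hilbert
space at each vertex and an isometry along each edge, subject to one condition
at each vertex. The spaces at a set $X$ of vertices add up to the range of a
projection $P_X$ in the multiplier algebra of $C^*(E)$, and they carry a
representation of the corner $P_XC^*(E)P_X$. One would like to have a graph
for this corner, so that its ideals and $K$-theory can be read off in the
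usual way.

Crisp \cite[Theorem 3.5]{Cr}, extending a construction of Szyma\'nski
\cite[Section 2]{SzK}, found such a graph $E(T)$ for each suitable subtree $T$
of $E$. He writes down a family of elements of $C^*(E)$, and checks the
Cuntz-Krieger relations for $E(T)$ one at a time by comparing initial
subpaths. He then shows that the vertex projections are nonzero, constructs a
circle action in order to apply the gauge-invariant uniqueness theorem, and
finds the range of the resulting embedding by induction on the length of a
path. We know of no other proof in this generality. The version for Leavitt
path algebras in \cite[Theorem 4.3]{N} uses the same family and refers to the
same verification. Related results on corners appear in \cite{AGR,AR}, and
Allen \cite{A} presents $P_XC^*(E)P_X$ by generators and relations indexed by
pairs of paths, again by means of a gauge-invariant uniqueness theorem.

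In Section \ref{corners} we prove Crisp's theorem by comparing
representations. Once the edges of $T$ have been turned into inclusions, the
relations for $E$ and for $E(T)$ at a vertex are a single condition on a
single map, whose domain is written as a direct sum in two ways. As this
observation can be read in both directions, the two algebras act faithfully on
a common Hilbert space, where their generators visibly generate the same
algebra. The calculations with paths, the nonvanishing argument, the circle
action, the uniqueness theorem and the induction on path length are all
avoided.

The devices we use have precedents. Drinen and Tomforde \cite[Section 2]{DT}
prove that a subalgebra is universal by extending Cuntz-Krieger families, and
Ko\c{c} and \"Ozayd{\i}n \cite[Section 4]{KO} obtain Morita equivalences of
Leavitt path algebras by treating modules as quiver representations.
Normalizing along a spanning tree is familiar from voltage graphs
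\cite[Chapter 2]{GT}. Our decomposition (M1) below is a finite Wold
decomposition (compare \cite[Section 2]{JK}), and is the spatial form of an
identity in \cite[Lemma 3.7]{Cr}. The paths used to extend a representation
beyond a hereditary set also occur in \cite[Definition 3.6]{AR}. None of these
results is assumed here.

Crisp's application was to the fixed point algebras of coactions arising from
labellings, which he realized as corners using results on crossed products
from \cite{DPR,Q}. Section \ref{coactions}, which is not needed for the main
theorem, obtains this realization directly.

\section{Preliminaries}\label{preliminaries}

Our conventions are those of \cite{BPRS,Cr}.

\subsection*{Directed graphs}
Let $E=(E^0,E^1,s,r)$ be a directed graph. The edges of a path
$\mu=\mu_1\ldots\mu_n$ satisfy $r(\mu_i)=s(\mu_{i+1})$, and vertices count as
paths of length zero. A vertex $v$ is \emph{regular} if $s^{-1}(v)$ is finite
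and nonempty. For $X\subseteq E^0$, we write $H_E(X)$ for the set of ranges of
paths with source in $X$. No edge leads out of this set.

A \emph{directed subtree} of $E$ is an acyclic subgraph $T$, not necessarily
connected, in which no vertex receives more than one edge. The vertices
receiving none form the set $T^r$ of \emph{roots}. The subtree is
\emph{row-finite} if each vertex emits finitely many of its edges, and
\emph{path-finite} if it contains no left- or right-infinite path. We write
$v\geq_T u$, and call $u$ a \emph{descendant} of $v$, if there is a path in
$T$ from $v$ to $u$.

\begin{lemma}\label{tree}
Let $v$ be a vertex of a row- and path-finite directed subtree $T$. There is
exactly one path $\tau(v)$ in $T$ from a root to $v$. The vertex $v$ has
finitely many descendants, and at least one of them emits no edge of $T$.
\end{lemma}

\begin{proof}
A walk backwards from $v$ in $T$ involves no choices and must stop, which it
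does at a root. A walk forwards must also stop, at a vertex emitting no edge
of $T$. If $v$ had infinitely many descendants, then so would $r(e)$ for one
of the finitely many edges $e$ of $T$ leaving $v$, and repeating this would
give an infinite path.
\end{proof}

\subsection*{Graph $C^*$-algebras}
The algebra $C^*(E)$ is universal for mutually orthogonal projections $P_v$
($v\in E^0$) and partial isometries $S_e$ ($e\in E^1$) with mutually
orthogonal ranges, such that $S_e^*S_e=P_{r(e)}$, $S_eS_e^*\leq P_{s(e)}$, and
$P_v=\sum_{s(e)=v}S_eS_e^*$ for regular $v$. Put
$S_\mu=S_{\mu_1}\cdots S_{\mu_n}$ and $S_v=P_v$. The products $S_\mu S_\nu^*$
with $r(\mu)=r(\nu)$ span a dense subspace, and $P_X=\sum_{v\in X}P_v$
converges strictly in the multiplier algebra \cite[Section 1]{BPRS}. Hence
\begin{equation}\label{span}
P_XC^*(E)P_X=\clsp\{S_\mu S_\nu^*: s(\mu),s(\nu)\in X,\ r(\mu)=r(\nu)\}.
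\end{equation}

An \emph{$E$-system} $(\cH_v,V_e)$ consists of Hilbert spaces $\cH_v$
($v\in E^0$), possibly zero, and maps $V_e:\cH_{r(e)}\to\cH_{s(e)}$
($e\in E^1$) satisfying the following condition at every vertex $v$:
\begin{enumerate}
\item[(CK)] the $V_e$ with $s(e)=v$ are the components of an isometry
\[\bigoplus_{s(e)=v}\cH_{r(e)}\longrightarrow\cH_v,\]
which is onto if $v$ is regular.
\end{enumerate}
This restates the defining relations. Thus $E$-systems are the same thing as
nondegenerate representations of $C^*(E)$: the algebra acts on
$\bigoplus_v\cH_v$, with $P_v$ the projection onto the summand $\cH_v$ and
$S_e$ acting by $V_e$. We apply the terms \emph{faithful}, \emph{unitarily
equivalent} and \emph{direct sum} to systems accordingly, and write $V_\mu$
for the composite isometry along a path $\mu$. For a faithful system,
$P_XC^*(E)P_X$ acts faithfully on $\bigoplus_{x\in X}\cH_x$.

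\section{Corners of directed graphs}\label{corners}

We begin by recalling the graph to be compared with $E$.

\begin{definition}[{\cite[Definition 3.1]{Cr}}]\label{corner}
Fix a directed graph $E$, a set $X\subseteq E^0$, and a row- and path-finite
directed subtree $T$ with $T^r=X$ and $T^0=H_E(X)$. The graph $E(T)$ has
\begin{align*}
E(T)^0&=T^0\setminus\{v:\emptyset\neq s^{-1}(v)\subseteq T^1\},\\
E(T)^1&=\{e_u: e\in s^{-1}(T^0)\setminus T^1,\ u\in E(T)^0,\ r(e)\geq_T u\},
\end{align*}
where $e_u$ has source $s(e)$ and range $u$.
\end{definition}

\begin{example}
Let $E$ have two vertices $x,y$, a loop $a$ at $x$, and edges $g:x\to y$ and
$b:y\to x$. Take $X=\{x\}$ and $T^1=\{g\}$. Given an $E$-system, use $V_g$ to
regard $\cH_y$ as a subspace of $\cH_x$, and put $\cK_y=\cH_y$ and
$\cK_x=\cH_x\ominus\cH_y$. What remains of the system is a pair of unitaries
\[V_a:\cK_x\oplus\cK_y\to\cK_x,\qquad V_b:\cK_x\oplus\cK_y\to\cK_y.\]
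Their four components form a system for $E(T)$, whose edges are
$a_x,a_y,b_x,b_y$.
\end{example}

\begin{theorem}[{\cite[Theorem 3.5]{Cr}}]\label{main}
In the situation of Definition \ref{corner},
\[C^*(E(T))\cong P_XC^*(E)P_X.\]
\end{theorem}

The proof has two steps. We match systems for the two graphs as in the
example, and then compare the algebras generated by a matched pair. Write
$F=E(T)$, and for $v\in T^0$ put
\[T_v=s^{-1}(v)\cap T^1,\qquad N_v=s^{-1}(v)\setminus T^1,\qquad
D(v)=\{u\in F^0:v\geq_T u\}.\]
By Lemma \ref{tree}, each $D(v)$ is finite and nonempty, and
\begin{equation}\label{partition}
D(v)=(\{v\}\cap F^0)\sqcup\bigsqcup_{e\in T_v}D(r(e)),\qquad
F^0=\bigsqcup_{x\in X}D(x).
\end{equation}
In $F$, a vertex $v$ emits the edges $e_u$ with $e\in N_v$ and $u\in D(r(e))$,
so it is regular precisely when $N_v$ is finite and nonempty. Since $T_v$ is
finite, it follows from the definition of $F^0$ that \emph{a vertex of $F$ is
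regular in $F$ if and only if it is regular in $E$}. The vertices
$v\in T^0\setminus F^0$ are regular in $E$ and have $N_v=\emptyset$.

Call an $E$-system $(\cH_v,V_e)$ and an $F$-system $(\cK_u,W_f)$
\emph{matched} if
\begin{enumerate}
\item[(M1)] $\cH_v=\bigoplus_{u\in D(v)}\cK_u$ for $v\in T^0$;
\item[(M2)] $V_e$ is the inclusion $\cH_{r(e)}\subseteq\cH_{s(e)}$ for
$e\in T^1$;
\item[(M3)] $V_e|_{\cK_u}=W_{e_u}$ for $e_u\in F^1$.
\end{enumerate}

\begin{prop}\label{match}
Up to unitary equivalence, every $E$-system and every $F$-system belongs to a
matched pair.
\end{prop}

\begin{proof}
Suppose first that we have Hilbert spaces and tree maps satisfying (M1) and
(M2), and put $\cK_v=0$ for $v\in T^0\setminus F^0$. By \eqref{partition},
\begin{equation}\label{split}
\cH_v=\cK_v\oplus\bigoplus_{e\in T_v}\cH_{r(e)}\qquad(v\in T^0).
\end{equation}
For $v\notin F^0$ this is already (CK) at $v$. For $v\in F^0$ it says that the
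tree edges fill the orthogonal complement of $\cK_v$. So (CK) at $v$ asks that
the $V_e$ with $e\in N_v$ form an isometry
\[\bigoplus_{e\in N_v}\cH_{r(e)}
=\bigoplus_{e\in N_v}\ \bigoplus_{u\in D(r(e))}\cK_u\longrightarrow\cK_v,\]
onto if $v$ is regular. The double sum runs over the edges $e_u$ leaving $v$
in $F$, so this is exactly (CK) for $F$ at $v$. Thus:
\begin{enumerate}
\item[$(*)$] given (M1) and (M2), formula (M3) is a bijection between the
choices of $V_e$, $e\in s^{-1}(T^0)\setminus T^1$, satisfying (CK) on $T^0$,
and the $F$-systems on the spaces $\cK_u$.
\end{enumerate}

Now take an $E$-system. Replace each $\cH_v$, $v\in T^0$, by its image under
the isometry $V_{\tau(v)}$, transporting the edge maps accordingly. Then (M2)
holds, because $\tau(r(e))=\tau(s(e))e$ for $e\in T^1$. By (CK) we may define
$\cK_v$ by \eqref{split}, and $\cK_v=0$ for $v\in T^0\setminus F^0$.
Substitute \eqref{split} into itself repeatedly. This stops, as $v$ has
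finitely many descendants, and the result is (M1). So $(*)$ supplies a
matching $F$-system.

Conversely, take an $F$-system and use (M1)--(M3) as definitions. By $(*)$,
(CK) holds on $T^0$, and it remains to fill in the other vertices. For
$v\notin T^0$ put $\cH_v=\bigoplus_\mu\cH_{r(\mu)}$, summing over the paths
$\mu$ from $v$ whose last vertex, and no other, lies in $T^0$. Sorting these
paths by their first edge gives $\cH_v=\bigoplus_{s(e)=v}\cH_{r(e)}$, and we
let the $V_e$ be the inclusions of the summands. Then (CK) holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Complete a faithful $E$-system and a faithful $F$-system to matched pairs, and
take the direct sum of the two pairs. This is a matched pair in which both
systems are faithful. By (M1) and \eqref{partition},
\[\cL:=\bigoplus_{x\in X}\cH_x=\bigoplus_{u\in F^0}\cK_u,\]
so $P_XC^*(E)P_X$ and $C^*(F)$ both act faithfully on $\cL$. We show that
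their images $A$ and $B$ coincide.

Let $p_v$ ($v\in T^0$) and $q_u$ ($u\in F^0$) be the projections of $\cL$ onto
its subspaces $\cH_v$ and $\cK_u$. Regard each $V_\mu$ with $s(\mu)\in T^0$,
and each $W_f$, as an operator on $\cL$ which vanishes on the orthogonal
complement of its domain. Then $B$ is generated by the $q_u$ and $W_f$. By
\eqref{span}, $A$ is the closed span of the $V_\mu V_\nu^*$ with
$s(\mu),s(\nu)\in X$ and $r(\mu)=r(\nu)$. As $V_{\tau(v)}=p_v$ by (M2), these
products include
\[p_v=V_{\tau(v)}V_{\tau(v)}^*\quad(v\in T^0),\qquad
V_e=V_{\tau(s(e))e}V_{\tau(r(e))}^*\quad(s(e)\in T^0),\]
which therefore generate $A$. Finally, (M1)--(M3) and \eqref{split} express
each set of generators in terms of the other:
\begin{align*}
p_v&=\sum_{u\in D(v)}q_u, &
V_e&=\begin{cases}p_{r(e)}&\text{if }e\in T^1,\\
\sum_{u\in D(r(e))}W_{e_u}&\text{otherwise,}\end{cases}\\
q_u&=p_u-\sum_{e\in T_u}p_{r(e)}, & W_{e_u}&=V_eq_u.
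\end{align*}
All of the sums are finite, so $A=B$.
\end{proof}

\begin{remark}
The last two displays show that our isomorphism sends the generators of
$C^*(F)$ at $u$ and $e_u$ to
\[Q_u=S_{\tau(u)}S_{\tau(u)}^*-\sum_{e\in T_u}S_{\tau(u)e}S_{\tau(u)e}^*
\qquad\text{and}\qquad S_{\tau(s(e))e}S_{\tau(r(e))}^*Q_u.\]
It is therefore the isomorphism of \cite{Cr}.
\end{remark}

\section{Labellings of directed graphs and discrete coactions}
\label{coactions}

Let $G$ be a discrete group and $c:E^1\to G$ a labelling, extended
multiplicatively to paths. The skew product $E\times_cG$ has vertices
$E^0\times G$ and edges $E^1\times G$, with $s(e,g)=(s(e),c(e)g)$ and
$r(e,g)=(r(e),g)$. The universal property gives a homomorphism
$\delta:C^*(E)\to C^*(E)\otimes C^*(G)$ with $\delta(P_v)=P_v\otimes1$ and
$\delta(S_e)=S_e\otimes c(e)$. This is the coaction of \cite{DPR}, and its
fixed point algebra is $C^*(E)^\delta=\{a:\delta(a)=a\otimes1\}$. The
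following result from \cite[Section 4]{Cr} brings such algebras within reach
of Theorem \ref{main}; see \cite[Section 8]{A} for higher-rank graphs.

\begin{theorem}\label{fixedpoint}
With $X=E^0\times\{1\}$, we have $C^*(E)^\delta\cong P_XC^*(E\times_cG)P_X$.
\end{theorem}

\begin{proof}
Let $\tr$ be the canonical trace on $C^*(G)$. The contraction
$(\id\otimes\tr)\circ\delta$ fixes $C^*(E)^\delta$ pointwise, and kills
$S_\mu S_\nu^*$ unless $c(\mu)=c(\nu)$. So $C^*(E)^\delta$ is the closed span
of the $S_\mu S_\nu^*$ with $r(\mu)=r(\nu)$ and $c(\mu)=c(\nu)$. The edges
leaving $(v,g)$ correspond bijectively to those leaving $v$, so each path
$\mu$ has a unique lift $\tilde\mu$ starting in $X$. This lift ends at
$(r(\mu),c(\mu)^{-1})$. By \eqref{span}, the corner is the closed span of the
$S_{\tilde\mu}S_{\tilde\nu}^*$ for the same pairs $(\mu,\nu)$.

A faithful $E$-system gives a system for $E\times_cG$, by
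$\cH_{(v,g)}=\cH_v$ and $V_{(e,g)}=V_e$. On
$\bigoplus_v\cH_{(v,1)}=\bigoplus_v\cH_v$, the element
$S_{\tilde\mu}S_{\tilde\nu}^*$ acts as $S_\mu S_\nu^*$ does. Hence there is a
homomorphism from the corner to $C^*(E)^\delta$ with
$S_{\tilde\mu}S_{\tilde\nu}^*\mapsto S_\mu S_\nu^*$.

Conversely, a faithful system for $E\times_cG$ gives an $E$-system, by
$\cH_v=\bigoplus_g\cH_{(v,g)}$ and $V_e=\bigoplus_gV_{(e,g)}$. When
$c(\mu)=c(\nu)$, the element $S_\mu S_\nu^*$ leaves $\bigoplus_v\cH_{(v,1)}$
invariant and acts there as $S_{\tilde\mu}S_{\tilde\nu}^*$ does. Restricting
$C^*(E)^\delta$ to this subspace gives the inverse homomorphism.
\end{proof}

\begin{thebibliography}{00}

\bibitem{A} S. Allen, \emph{Gauge invariant uniqueness theorem for corners of
$k$-graphs}, arXiv:math/0506582.

\bibitem{AGR} S. E. Arklint, J. Gabe and E. Ruiz, \emph{Hereditary
$C^*$-subalgebras of graph $C^*$-algebras}, arXiv:1604.03085.

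\bibitem{AR} S. E. Arklint and E. Ruiz, \emph{Corners of Cuntz-Krieger
algebras}, arXiv:1209.4336.

\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski, \emph{The
$C^*$-algebras of row-finite graphs}, New York J. Math. {\bf 6} (2000),
307--324.

\bibitem{Cr} T. Crisp, \emph{Corners of graph algebras}, J. Operator Theory
{\bf 60} (2008), 253--271. [arXiv:math/0503626]

\bibitem{DPR} K. Deicke, D. Pask and I. Raeburn, \emph{Coverings of directed
graphs and crossed products of $C^*$-algebras by coactions of homogeneous
spaces}, Internat. J. Math. {\bf 14} (2003), 773--789.

\bibitem{DT} D. Drinen and M. Tomforde, \emph{The $C^*$-algebras of arbitrary
graphs}, Rocky Mountain J. Math. {\bf 35} (2005), 105--135.

\bibitem{GT} J. Gross and T. Tucker, \emph{Topological graph theory}
(Wiley-Interscience, New York, 1987).

\bibitem{JK} M. T. Jury and D. W. Kribs, \emph{Ideal structure in free
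semigroupoid algebras from directed graphs}, arXiv:math/0309397.

\bibitem{KO} A. Ko\c{c} and M. \"Ozayd{\i}n, \emph{Finite dimensional
representations of Leavitt path algebras}, arXiv:1607.04622.

\bibitem{N} A. Nasr-Isfahani, \emph{Algebraic Cuntz-Krieger algebras},
arXiv:1708.01780.

\bibitem{Q} J. Quigg, \emph{Discrete $C^*$-coactions and $C^*$-algebraic
bundles}, J. Austral. Math. Soc. (Ser. A) {\bf 60} (1996), 204--221.

\bibitem{SzK} W. Szyma\'nski, \emph{The range of $K$-invariants for
$C^*$-algebras of infinite graphs}, Indiana Univ. Math. J. {\bf 51} (2002),
239--249.

\end{thebibliography}
\end{document}
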